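\documentclass[12pt, a4paper]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Mixed operators: the boundary estimate by truncation]
{Mixed local and nonlocal operators:\\ the Lipschitz boundary estimate by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B45, 35B65, 35R11}
\keywords{Operators of mixed order, boundary regularity, truncation, convex domains}

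\begin{abstract}
We give a short proof of the theorem of Biagi, Dipierro, Valdinoci and Vecchi
that subsolutions for $-\Delta+(-\Delta)^s$ in a convex domain grow at most
linearly from the boundary. The proof consists in testing with two
truncations, and the fractional Laplacian of a barrier is never computed or
estimated. It needs neither strict convexity nor an a priori bound on the
subsolution, and the constant it produces is the diameter of the domain.
We also recover interior Sobolev regularity and classical solvability.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

The purpose of this note is to simplify the boundary regularity theory of the
operator
\[
\LL:=-\Delta+(-\Delta)^s,\qquad s\in(0,1),
\]
in convex subsets of $\RN$, $N\ge1$. Its nonlocal part is
\begin{equation}\label{eq.frac}
(-\Delta)^su(x):=c_{N,s}\,\mathrm{P.V.}\int_{\RN}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\dd y,
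\end{equation}
with $c_{N,s}>0$ chosen so that the Fourier symbol is $|\xi|^{2s}$, see
\cite[Section~3]{DPV}.

The basic elliptic theory of $\LL$ was set out by Biagi, Dipierro, Valdinoci
and Vecchi in \cite{BDVV}. The central result of that paper is a boundary
estimate of Lipschitz type, \cite[Theorem~1.5]{BDVV}, and we prove it in the
following form. Equations and inequalities for $H^1$ functions are meant in
the weak sense of Definition~\ref{def.weak}.

\begin{theorem}\label{thm.main}
Let $\Omega\subset\RN$ be a bounded convex open set of diameter $D$, and let
$\bar C\ge0$. Suppose that $u\in H^1(\RN)$ satisfies
\[
\begin{cases}
\LL u\le\bar C&\text{in $\Omega$},\\
u=0&\text{in $\RN\setminus\Omega$}.
\end{cases}
\]
Then, for every $p\in\partial\Omega$,
\begin{equation}\label{eq.main}
u(x)\le D\,\bar C\,|x-p|\qquad\text{for a.e.\ $x\in\RN$}.
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.5]{BDVV}, where it is also assumed that $\Omega$
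is strictly convex and of class $C^1$ and that $u\le\bar C$, and where the
estimate is obtained near $p$ with an unspecified constant.

The boundary estimate is combined in \cite{BDVV} with interior regularity to
produce classical solutions. To make this application self-contained, we also
prove the next two statements, which contain
\cite[Theorems~1.4 and~1.6]{BDVV}. Neither is needed for
Theorem~\ref{thm.main}.

\begin{theorem}\label{thm.interior}
Let $\Omega\subset\RN$ be a bounded open set, $m\ge0$ an integer and
$f\in H^m_\loc(\Omega)$. If $u\in H^1(\RN)$ satisfies $\LL u=f$ in $\Omega$,
then $u\in H^{m+2}_\loc(\Omega)$.
\end{theorem}

\begin{theorem}\label{thm.classical}
Let $\Omega$ and $D$ be as in Theorem~\ref{thm.main}, let $m>N/2$ be an
integer and let $f\in C^m(\Omega)\cap L^\infty(\Omega)$. Then exactly one
function $u\in C(\RN)\cap C^2(\Omega)$ vanishes outside $\Omega$ and satisfies
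$\LL u=f$ at every point of $\Omega$. It belongs to $H^1(\RN)$, and
\begin{equation}\label{eq.classical}
|u(x)|\le D\,\|f\|_{L^\infty(\Omega)}\,|x-p|\le D^2\,\|f\|_{L^\infty(\Omega)}
\qquad\text{for all $x\in\Omega$, $p\in\partial\Omega$}.
\end{equation}
\end{theorem}

Let us recall the known approaches to \eqref{eq.main}. The obstacle is that a
barrier with linear growth has a corner on the boundary, near which its
fractional Laplacian tends to $-\infty$ if $s\ge1/2$. In \cite{BDVV} this is
compensated by a recursion of power-like correctors, whose length is unbounded
as $s\to1$, followed by a logarithmic corrector, a quadratic one and a cut-off
at infinity. Biswas, Modasiya and Sen \cite[Lemma~2.1]{BMS} obtain linear
growth for viscosity solutions in $C^2$ domains from two barriers of Mou
\cite[Lemmas~5.4 and~5.5]{Mou}. The most economical barrier that we know is
that of Abatangelo, Affili and Cozzi \cite[Section~4]{AAC}, whose profile is
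$t-t^{1+\sigma}/(1+\sigma)$ at a small distance $t$ from an exterior ball.
In all these arguments one estimates the nonlocal term on the barrier, finds a
layer so thin that the Laplacian prevails there, and controls the solution
beyond the layer by a separate bound.

The closest earlier work is probabilistic. Grzywny and Ryznar
\cite[Proposition~3.5]{GR} bound the mean exit time of a symmetric L\'evy
process from $(0,D)$, starting at $t$, by $V(t)V(D)$, where $V$ is the renewal
function of the ladder-height process. Bogdan, Grzywny and Ryznar
\cite[Lemmas~2.2 and~2.3]{BGR} record a bound on $V'$, which for $\LL$ reads
$V'\le1$, and pass to higher dimensions by enclosing a ball in a slab. Thus
the counterpart of \eqref{eq.main} for exit times, constant included, is
implicit in these papers, where it rests on fluctuation theory. Comparison
with a slab is also used for $(-\Delta)^s$ alone, for which the
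one-dimensional solution is explicit, see e.g.\ \cite[Proposition~2.2]{Slab}.
\medskip

We too compare $u$ with the solution $w$ of $\LL w=1$ in a slab. Our
observation is that nothing needs to be known about $w$ beyond its weak
formulation. Indeed, testing with $\min\{w,k\}$ makes the nonlocal term
nonnegative and bounds the Dirichlet energy of this truncation by $kD$. On the
other hand, a function of \emph{one variable} needs energy at least $k^2/t$ to
climb from $0$ to $k$ within distance $t$. The choice $k=w(t)$ gives
$w(t)\le Dt$. There is no small parameter, and the value $s=1/2$ plays no
role.

The energy bound for truncations is a classical device for equations with
$L^1$ data, see \cite{Sta,BG}, and the sign of the nonlocal term on
truncations is already exploited in \cite{BDVV}, for the maximum principle and
the $L^\infty$ bound. What appears to be new is that these two facts, used in
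one dimension, can replace both the explicit barriers and fluctuation theory.
We claim no novelty for the proof of Theorem~\ref{thm.interior}: it is the
usual bootstrap in Sobolev spaces of real order, which is applied to $\LL u=0$
in \cite[Appendix~A]{LWX}.
\medskip

The note is arranged as follows. Section~\ref{sec.weak} contains the weak
formulation, the existence of solutions and the truncation inequality. In
Section~\ref{sec.reg} we first prove Theorem~\ref{thm.main}, and then
Theorems~\ref{thm.interior} and~\ref{thm.classical}.

\section{Weak solutions: existence and truncation}\label{sec.weak}

For a bounded open set $\Omega\subset\RN$, let
\[
\X(\Omega):=\{v\in H^1(\RN):\ v=0\text{ a.e.\ in }\RN\setminus\Omega\}.
\]
In particular, $\X(I)\subset H^1(\R)$ if $I$ is a bounded interval. We write
\[
\delta_zv(x):=v(x+z)-v(x)\qquad\text{and}\qquad
\mathrm{d}\nu(z):=\frac{c_{N,s}}2\,\frac{\mathrm{d}z}{|z|^{N+2s}},
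\]
and we note that
\begin{equation}\label{eq.levy}
\int_{\RN}\min\{1,|z|^2\}\dd\nu(z)<\infty.
\end{equation}
The bilinear form of $\LL$ and its counterpart for functions of one variable
are
\begin{align*}
B(v,\varphi)&:=\int_{\RN}\nabla v\cdot\nabla\varphi\dd x
+\int_{\RN}\int_{\RN}\delta_zv\;\delta_z\varphi\dd x\dd\nu(z),\\
b(w,\psi)&:=\int_{\R}w'\psi'\dd t
+\int_{\RN}\int_{\R}\delta_{z_1}w\;\delta_{z_1}\psi\dd t\dd\nu(z).
\end{align*}
They are bounded on $H^1(\RN)$ and $H^1(\R)$ respectively, by \eqref{eq.levy}
and the standard inequality
\begin{equation}\label{eq.transl}
\|\delta_zv\|_{L^2}\le2\min\{1,|z|\}\,\|v\|_{H^1}.
\end{equation}

\begin{definition}\label{def.weak}
Let $u\in H^1(\RN)$ and $f\in L^2_\loc(\Omega)$. We say that $\LL u\le f$ in
$\Omega$ if
\begin{equation}\label{eq.weak}
B(u,\varphi)\le\int_\Omega f\varphi\dd x
\end{equation}
for every nonnegative $\varphi\in C_0^\infty(\Omega)$, and that $\LL u=f$ in
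$\Omega$ if equality holds for every $\varphi\in C_0^\infty(\Omega)$.
\end{definition}

\begin{remark}\label{rem.density}
If $\Omega$ is convex and $f\in L^2(\Omega)$, then \eqref{eq.weak} extends by
density to all nonnegative $\varphi\in\X(\Omega)$: shrink the support of
$\varphi$ by a dilation centered in $\Omega$, and then mollify.
\end{remark}

By the Poincar\'e inequality, $B$ is a scalar product on $\X(\Omega)$
equivalent to that of $H^1$. So the Riesz representation theorem gives, for
each $f\in L^2(\Omega)$, a solution $u\in\X(\Omega)$ of $\LL u=f$ in $\Omega$.
For the same reason, given $I=(0,D)$, there is $w\in\X(I)$ such that
\begin{equation}\label{eq.w}
b(w,\psi)=\int_0^D\psi\dd t\qquad\text{for all $\psi\in\X(I)$}.
\end{equation}
We identify functions in $\X(I)$ with their continuous representatives, which
vanish at $0$ and $D$.

Finally, let $v\in H^1_\loc(\RN)$, $k\in\R$, and let $\varphi$ be either
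$\max\{v,k\}$ or $\min\{v,k\}$. Then
$\nabla v\cdot\nabla\varphi=|\nabla\varphi|^2$ a.e., and
$\delta_zv\,\delta_z\varphi\ge0$ because $\varphi$ is a nondecreasing function
of $v$. This gives the \emph{truncation inequality}
\begin{equation}\label{eq.trunc}
\int|\nabla\varphi|^2\le B(v,\varphi),
\end{equation}
which holds in the same way for $b$ and functions of one variable.

\section{Boundary and interior regularity for $\LL$}\label{sec.reg}

\subsection{Boundary regularity and proof of Theorem~\ref{thm.main}}

We start with the one-dimensional estimate, which is the heart of the matter.

\begin{lemma}\label{lem.oneD}
The solution of \eqref{eq.w} satisfies $0\le w(t)\le Dt$ for all $t\in(0,D)$.
\end{lemma}

\begin{proof}
For $k\ge0$ we have $\psi:=\min\{w,k\}\in\X(I)$. By \eqref{eq.trunc} and
\eqref{eq.w},
\[
\int_0^D|\psi'|^2\le b(w,\psi)=\int_0^D\psi\le kD.
\]
For $k=0$ this forces $\psi\equiv0$, that is, $w\ge0$. For $k=w(t)$ we have
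$\psi(0)=0$ and $\psi(t)=k$, so the Cauchy--Schwarz inequality gives
\[
k^2=\Big(\int_0^t\psi'\Big)^2\le t\int_0^t|\psi'|^2\le t\,kD.
\]
Hence $w(t)=k\le Dt$.
\end{proof}

Next we check, by Fubini's theorem, that $w$ remains a solution when it is
regarded as a function of $N$ variables.

\begin{lemma}\label{lem.slab}
Let $\Omega\subset\{0<x_1<D\}$ be a bounded open set, and let $W(x):=w(x_1)$.
Then, for every $\varphi\in\X(\Omega)$, the integrals defining $B(W,\varphi)$
converge absolutely and
\[
B(W,\varphi)=\int_\Omega\varphi\dd x.
\]
\end{lemma}

\begin{proof}
For $N=1$ this is \eqref{eq.w}. For $N\ge2$, write $x=(x_1,x')$ and take a
ball $Q\subset\R^{N-1}$ with $\Omega\subset I\times Q$. The local term
converges since $W\in H^1_\loc(\RN)$. Moreover, $\delta_z\varphi(x)=0$ unless
$x'\in Q\cup(Q-z')$, so
\[
\int_{\RN}|\delta_zW\,\delta_z\varphi|\dd x
\le(2|Q|)^{1/2}\,\|\delta_{z_1}w\|_{L^2(\R)}\,\|\delta_z\varphi\|_{L^2(\RN)},
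\]
and the right-hand side is $\nu$-integrable by \eqref{eq.transl} and
\eqref{eq.levy}.

The function $\psi(t):=\int_{\R^{N-1}}\varphi(t,x')\dd x'$ belongs to $\X(I)$,
and
\[
\psi'(t)=\int_{\R^{N-1}}\partial_1\varphi(t,x')\dd x',\qquad
\delta_{z_1}\psi(t)=\int_{\R^{N-1}}\delta_z\varphi(t,x')\dd x',
\]
the latter by the translation invariance of $\mathrm{d}x'$. Since
$\nabla W=w'(x_1)e_1$ and $\delta_zW=\delta_{z_1}w(x_1)$ do not depend on
$x'$, integrating first in $x'$ yields
\[
B(W,\varphi)=b(w,\psi)=\int_0^D\psi\dd t=\int_\Omega\varphi\dd x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The convex set $\Omega$ has a supporting hyperplane at $p$. We may therefore
choose orthonormal coordinates in which $p=0$ and $\Omega\subset\{0<x_1<D\}$.
With $W$ as in Lemma~\ref{lem.slab}, let
\[
\varphi:=\max\{u-\bar CW,\,0\}\in H^1_\loc(\RN).
\]
Outside the bounded set $\Omega$ we have $u=0$ and $W\ge0$, so
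$\varphi\in\X(\Omega)$. By \eqref{eq.trunc}, Lemma~\ref{lem.slab} and
Remark~\ref{rem.density},
\[
\int_{\RN}|\nabla\varphi|^2\dd x\le B(u-\bar CW,\varphi)
=B(u,\varphi)-\bar C\int_\Omega\varphi\dd x\le0.
\]
Thus $\varphi=0$, and Lemma~\ref{lem.oneD} gives
$u(x)\le\bar C\,w(x_1)\le D\,\bar C\,|x|$ for a.e.\ $x\in\RN$.
\end{proof}

\begin{remark}
The only property of the nonnegative measure $\nu$ that we used is
\eqref{eq.levy}, and it is preserved by rotations. Hence
Theorem~\ref{thm.main} holds, with the same constant, when $(-\Delta)^s$ is
replaced by the operator associated with any symmetric L\'evy measure.
Convexity, on the other hand, is essential to the method: unlike the barriers
of \cite{Mou,AAC}, it does not reach nonconvex domains satisfying an exterior
ball condition.
\end{remark}

\subsection{Interior regularity and proofs of Theorems~\ref{thm.interior}
and~\ref{thm.classical}}

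Here we use the local regularity theorem for the Laplacian, see
\cite[Theorem~9.26]{Fol}: for every distribution $v$ on $\Omega$ and every
$r\in\R$,
\begin{equation}\label{eq.elliptic}
\Delta v\in H^r_\loc(\Omega)\quad\Longrightarrow\quad v\in H^{r+2}_\loc(\Omega).
\end{equation}
We regard $(-\Delta)^s$ as the Fourier multiplier $|\xi|^{2s}$, which maps
$H^r(\RN)$ into $H^{r-2s}(\RN)$. By Plancherel's theorem, $\LL u=f$ in the
sense of Definition~\ref{def.weak} means that
\begin{equation}\label{eq.distr}
-\Delta u=f-(-\Delta)^su\qquad\text{in $\mathcal{D}'(\Omega)$}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.interior}]
Let $U\Subset\Omega$ be open, and let $\zeta\in C_0^\infty(\Omega)$ be equal
to $1$ in a neighborhood of $\overline U$. Pairing $(1-\zeta)u$ with
$(-\Delta)^s\varphi$ for $\varphi\in C_0^\infty(U)$, and using
\eqref{eq.frac}, we find that
\begin{equation}\label{eq.split}
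(-\Delta)^su=(-\Delta)^s(\zeta u)
-c_{N,s}\int_{\RN}\frac{(1-\zeta(y))\,u(y)}{|\,\cdot-y|^{N+2s}}\dd y
\qquad\text{in $\mathcal{D}'(U)$}.
\end{equation}
The last integral only involves points $y$ at distance at least some $\rho>0$
from $U$. In $U$ it is therefore the convolution of $(1-\zeta)u\in L^2(\RN)$
with a smooth kernel that lies in $L^2(\RN)$ together with all its
derivatives, and so it is smooth.

Suppose that $u\in H^r_\loc(\Omega)$. Then $\zeta u\in H^r(\RN)$ and, $U$
being arbitrary, \eqref{eq.split} shows that
$(-\Delta)^su\in H^{r-2s}_\loc(\Omega)$. By \eqref{eq.distr} and
\eqref{eq.elliptic},
\[
u\in H^{\min\{m+2,\;r+2-2s\}}_\loc(\Omega).
\]
Since $2-2s>0$, starting from $r=1$ we reach $m+2$ in finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.classical}]
Let $u\in\X(\Omega)$ be the weak solution found in Section~\ref{sec.weak}. By
Theorem~\ref{thm.interior} and the Sobolev embedding, it has a representative
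which is $C^2$ in $\Omega$ and zero elsewhere. Theorem~\ref{thm.main}, applied
to $\pm u$ with $\bar C=\|f\|_{L^\infty(\Omega)}$, gives \eqref{eq.classical}.
In particular, $u\in C(\RN)$.

In \eqref{eq.split} the function $\zeta u$ is now $C^2$ with compact support.
By Fubini's theorem, the distribution $(-\Delta)^s(\zeta u)$ is then the
continuous function
\[
-\int_{\RN}(\delta_z+\delta_{-z})(\zeta u)\dd\nu(z),
\]
which is the principal value \eqref{eq.frac} for $\zeta u$. Hence, by
\eqref{eq.split}, the distribution $(-\Delta)^su$ is continuous in $\Omega$
and is given there by \eqref{eq.frac}. It follows that \eqref{eq.distr} holds
at every point of $\Omega$.

For uniqueness, let $v$ be the difference of two solutions. If $v\not\equiv0$
then, after a change of sign if necessary, $v$ attains a positive global
maximum at some $x_0\in\Omega$. There $-\Delta v(x_0)\ge0$, while
$(-\Delta)^sv(x_0)>0$ by \eqref{eq.frac}, since $v=0$ outside $\Omega$. This
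contradicts $\LL v(x_0)=0$.
\end{proof}

\end{document}
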